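\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Generalized polynomials and universal frames of exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $\Lambda\subset\R$ of Beurling density $D$ is a universal sampling set if the exponentials with frequencies in $\Lambda$ form a frame for $L^2(S)$ whenever $S$ is compact and $|S|<D$. We characterize the universal sampling sets among all sets defined by generalized polynomials: they are exactly those which meet every arithmetic progression in a set of density zero. We also show that, in the theorem of Matei and Meyer on simple quasicrystals of the line, the lattice can be replaced by any point set which is uniquely ergodic in the direction of the line and projects injectively. Finally, we give explicit sets, such as $\{n+\{\sqrt2\,n^2\}\}_{n\in\Z}$, which are universal sampling sets and are also asymptotically tight on every finite union of small intervals. This answers two questions of Gabardo and Lai.
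\end{abstract}

\noindent\textbf{\textit{Keywords:}} Frame, Beurling density, universal sampling, generalized polynomial.

\section{Introduction}

For $t\in\R$ let $e_t(x)=e^{2\pi itx}$, and for $\Lambda\subset\R$ let $\mathcal E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$ and $\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$. The system $\mathcal E(\Lambda)$ is a {\it Fourier frame} for $L^2(S)$, with bounds $A,B>0$, if
$$
A\,\|g\|_2^2\le\sum_{\lambda\in\Lambda}|\hat g(\lambda)|^2\le B\,\|g\|_2^2,\quad g\in L^2(S),
$$
where $\hat g(t)=\int g(x)e^{-2\pi itx}dx$. It is a {\it Riesz sequence} in $L^2(S)$ if $\|\sum c_\lambda e_\lambda\|_{L^2(S)}$ is comparable to $\|c\|_{\ell^2}$. We write $Q_\epsilon=[-\epsilon/2,\epsilon/2]$ and $PW(S)=\{\hat g:g\in L^2(S)\}$. The {\it lower and upper Beurling densities} $\D^-(\Lambda)$ and $\D^+(\Lambda)$ are the limits, as $L\to\infty$, of the infimum and of the supremum over $t$ of $\#(\Lambda\cap[t,t+L])/L$. When they agree, their value is denoted by $\D(\Lambda)$.

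\medskip

Landau \cite{Lan} proved that, for bounded $S$, a frame satisfies $\D^-(\Lambda)\ge|S|$ and a Riesz sequence satisfies $\D^+(\Lambda)\le|S|$. For an interval $S$ and a uniformly discrete $\Lambda$, the strict inequalities are sufficient (see \cite{Beu}). This fails already for two intervals, and one is led to look for the sets for which density alone decides. A set with $\D(\Lambda)<\infty$ is a {\it universal sampling set} if $\mathcal E(\Lambda)$ is a frame for $L^2(S)$ for every compact $S$ with $|S|<\D(\Lambda)$. It is a {\it universal interpolation set} if $\mathcal E(\Lambda)$ is a Riesz sequence in $L^2(S)$ for every bounded open $S$ with $|S|>\D(\Lambda)$.

Such sets were discovered by Olevskii and Ulanovskii \cite{OU}, who obtained them as small perturbations of a lattice. Matei and Meyer \cite{MM} then proved that simple quasicrystals are universal, by a duality argument based on Poisson's formula. See \cite{GrL} for the critical density, \cite{AACM,RS} for other groups, and \cite{BFLT} for recent work on universal completeness.

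\medskip

Gabardo and Lai \cite{GL} studied another kind of universality. They write $\delta_\Lambda\in\mathcal F(\R,A,B)$ if, for all $x_1,\dots,x_N\in\R$ and $\eta>0$, the frame inequalities hold on $\bigcup_j(x_j+Q_\epsilon)$ with bounds $A-\eta$ and $B+\eta$ once $\epsilon$ is small enough. They showed that no simple quasicrystal has this property. They obtained a set which has it, with $A<B$, from \cite{NOU}, and hence from the solution of the Kadison--Singer problem. They asked for a deterministic example, and whether $A=B$ is possible. The case $A=B$ forces $\Lambda$ to be well distributed modulo every positive number. Such a set is very far from those of \cite{OU,MM}, and it is not clear that it can be a universal sampling set at all.

\medskip

The goal of this paper is to determine the universal sampling sets in a large class of explicit sets.

\begin{definition}
The {\it generalized polynomials} form the smallest class of functions $\Z\to\R$ which contains the real polynomials and is closed under sums, products and taking the fractional part $\{\cdot\}$. A {\it generalized polynomial set} is a finite union of sets
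$$
\{n+u(n):\ n\in\Z,\ v(n)\ge0\},
$$
where $u$ and $v$ are bounded generalized polynomials. We call a set $\Lambda\subset\R$ {\it diffuse} if $\#(\Lambda\cap(b+c\Z)\cap[-L,L])=o(L)$ for all $b\in\R$ and $c>0$.
\end{definition}

Up to dilation, the simple quasicrystals of the line are generalized polynomial sets. So are the sets given by $u(n)=\{\alpha n^2\}$, $\{\alpha n\}^2$ or $\{\alpha n\{\beta n\}\}$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Lambda$ be a generalized polynomial set. Then $\D(\Lambda)$ exists and the following are equivalent.
\begin{enumerate}[(a)]
\item $\Lambda$ is a universal sampling set.
\item $\Lambda$ is diffuse.
\end{enumerate}
If $\Lambda$ is uniformly discrete, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\Lambda$ is a universal interpolation set.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (b) is necessary for every set, but it is not sufficient in general. Kurasov and Sarnak \cite{KS} found zero sets of exponential polynomials which have positive density and meet each progression in a finite set. Multiplying the exponential polynomial by a function in $PW(Q_\epsilon)$ shows that these sets fail to be sampling sets for compact sets of arbitrarily small measure.
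\end{remark}

The same method shows that the theorem of Matei and Meyer on the line does not depend on Poisson's formula. The {\it hull} of a uniformly discrete set $M\subset\R^2$ is the closure of the family of its translates, for the weak-$*$ convergence of the counting measures.

\begin{theorem}\label{cut}
Let $M\subset\R^2$ be uniformly discrete. Suppose that its hull carries exactly one probability measure invariant under horizontal translations, and that almost every set in the hull has at most one point on each vertical line. If $W\subset\R$ is bounded and $|\partial W|=0$, then
$$
\Lambda=\{t:\ (t,y)\in M\text{ for some }y\in W\}
$$
is a universal sampling set. If $\Lambda$ is uniformly discrete, it is also a universal interpolation set.
\end{theorem}

Theorem \ref{main} implies that the two kinds of universality are compatible.

\begin{corollary}\label{explicit}
Let $P$ be a real polynomial with an irrational coefficient in some degree $\ge2$, and let $\alpha$ be irrational. Put
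$$
\Lambda_1=\big\{n+\{P(n)\}:n\in\Z\big\},\qquad
\Lambda_2=\big\{n+\{\alpha n^3\}:\ \{\alpha(3n^2+3n+1)\}\ge\tfrac12\big\}.
$$
These are universal sampling sets of densities $1$ and $\frac12$, with $\delta_{\Lambda_1}\in\mathcal F(\R,1,1)$ and $\delta_{\Lambda_2}\in\mathcal F(\R,\frac12,\frac12)$. The set $\Lambda_2$ is uniformly discrete and is a universal interpolation set.
\end{corollary}

The assertion about $\mathcal F(\R,A,A)$ answers both questions of \cite{GL}. It follows directly from their criterion and Weyl's theorem; the way a full-width displacement hides a lattice was observed for random sets in \cite{KKT}. The main content of the corollary is that the frame property persists up to Landau's bound.

\medskip

The proofs run as follows. If universality fails, then almost every weak limit of translates of $\Lambda$ gives a system which is both incomplete and linearly dependent on some finite union of intervals. The points where the dependence occurs form a set of finite density. We show that this set is invariant under polynomial motions of the points, and that the invariance produces arithmetic progressions.

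Several of the tools are classical. Weak limits of translates go back to Beurling \cite{Beu}; see \cite{EV} for a recent use. We measure spaces by the Murray--von Neumann dimension, as in \cite{Co}. Lemma \ref{analytic} uses Brown's observation \cite{Br} that the logarithm of the Fuglede--Kadison determinant is subharmonic. Lemma \ref{stable} is modelled on the saturation of a subsheaf of a vector bundle on a curve.

\medskip

The paper is organized as follows. Section 2 introduces stationary sets and their dimensions. Section 3 reduces universality to an almost sure statement. Section 4 contains the invariance theorem and the proof of Theorem \ref{cut}. We prove Theorem \ref{main} in Section 5 and Corollary \ref{explicit} in the last section.

\section{Dimensions of spaces attached to stationary sets}

Let $\tau$ be an ergodic automorphism of a standard probability space $(\Omega,\mathbb P)$. A {\it stationary set} is a family $\Lambda=(\Lambda_\omega)$ of countable subsets of $\R$, with Borel graph, such that $\Lambda_{\tau\omega}=\Lambda_\omega-1$. Relations between stationary sets are understood almost surely. We put
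$$
\D(\Lambda)=\E\,\#(\Lambda_\omega\cap[0,1)).
$$
By the ergodic theorem, this is the asymptotic density of almost every $\Lambda_\omega$. It is zero only if $\Lambda$ is empty. We call $\Lambda$ {\it translation-bounded} if $\#(\Lambda_\omega\cap[0,1))$ is bounded by a constant.

Consider the spaces $L^2(\R)$ and $\ell^2(\Lambda_\omega)$. A measurable, uniformly bounded family of operators between such spaces is {\it covariant} if translation by $1$ carries the operator at $\omega$ to the operator at $\tau\omega$. Let $\chi_n$ be multiplication by the indicator function of $[n,n+1)$. For covariant $A\ge0$ put $\tr A=\E\operatorname{Tr}(\chi_0A_\omega\chi_0)$. For any covariant $A$, stationarity gives
\begin{equation}\label{trace}
\tr A^*A=\sum_n\E\|\chi_nA\chi_0\|_{HS}^2=\sum_n\E\|\chi_0A\chi_{-n}\|_{HS}^2=\tr AA^*.
\end{equation}
If the projections onto closed subspaces $M_\omega$ are covariant, we write $\dim M$ for their trace. It vanishes only if $M=0$. If $\dim M<\infty$, then $\tr$ is a finite trace on the covariant operators on $M$. Applying (\ref{trace}) to the partial isometry in the polar decomposition, we obtain
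\begin{equation}\label{nullity}
\dim M=\dim(M\cap\ker A)+\dim\overline{AM}.
\end{equation}
Clearly $\dim PW(S)=|S|$ and $\dim\ell^2(\Lambda)=\D(\Lambda)$.

For a bounded set $S$ and a translation-bounded set $\Lambda$, the restriction operator $PW(S)\to\ell^2(\Lambda)$ is bounded. Its kernel and the kernel of its adjoint are
$$
K(\Lambda,S)=\{f\in PW(S):f|_\Lambda=0\},\quad
R(\Lambda,S)=\Big\{c\in\ell^2(\Lambda):\sum c_\lambda e_\lambda=0\text{ in }L^2(S)\Big\}.
$$
For stationary $\Lambda$, let $\rho(\Lambda,S)$ be the dimension of the closure of its range. By (\ref{nullity}),
\begin{equation}\label{rank}
\rho(\Lambda,S)=|S|-\dim K(\Lambda,S)=\D(\Lambda)-\dim R(\Lambda,S).
\end{equation}
The space $K$ increases with $S$ and decreases with $\Lambda$, and $R$ does the opposite. Hence
\begin{equation}\label{lip}
|\rho(\Lambda,S)-\rho(\Lambda',S')|\le\D(\Lambda\triangle\Lambda')+|S\triangle S'|.
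\end{equation}

\begin{definition}
A translation-bounded stationary set $\Lambda$ is {\it in general position} if $\rho(\Lambda,S)=\min(\D(\Lambda),|S|)$ for every bounded measurable $S$. Equivalently, for each such $S$, one of $K(\Lambda,S)$ and $R(\Lambda,S)$ is zero.
\end{definition}

A {\it system of trajectories} on a stationary set is a measurable family of real polynomials $p_{\omega,t}$, $t\in\Lambda_\omega$, with $p_{\omega,t}(0)=t$ and $p_{\tau\omega,t-1}=p_{\omega,t}-1$. We then call $\Lambda$ {\it tame} if it is translation-bounded and the polynomials $p_{\omega,t}-t$ have bounded degrees and bounded coefficients.

\begin{lemma}\label{analytic}
Let $\Lambda$ be tame and put $\Lambda(\gamma)_\omega=\{p_{\omega,t}(\gamma):t\in\Lambda_\omega\}$. If $S$ is bounded and $\gamma_0\in\R$, then $\rho(\Lambda(\gamma),S)\ge\rho(\Lambda(\gamma_0),S)$ for almost every $\gamma\in\R$.
\end{lemma}

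\begin{proof}
For $\gamma\in\mathbb C$ define $A(\gamma):PW(S)\to\ell^2(\Lambda_\omega)$ by $A(\gamma)f=(f(p_{\omega,t}(\gamma)))_t$. By the Plancherel--P\'olya inequality, these operators are bounded uniformly in $\omega$ and locally uniformly in $\gamma$. Thus $A$ is an entire function with values in the covariant operators. For real $\gamma$, its kernel is $K(\Lambda(\gamma),S)$.

Let $M$ be the spectral subspace of $A(\gamma_0)^*A(\gamma_0)$ for $[\eta,\infty)$, where $\eta>0$. From now on restrict $A(\gamma)$ to $M$. For $\epsilon>0$ put $H=A^*A+\epsilon$ and $u_\epsilon=\tr\log H$. Then $\partial u_\epsilon=\tr(H^{-1}A^*A')$ and
$$
\bar\partial\partial u_\epsilon=\tr\big(H^{-1}A'^*(I-AH^{-1}A^*)A'\big)\ge0,
$$
since $AH^{-1}A^*\le I$. As $\epsilon\to0$, the functions $u_\epsilon$ decrease to a subharmonic function $u$ with $u(\gamma_0)\ge\dim M\cdot\log\eta>-\infty$. Therefore $u$ is finite at almost every real $\gamma$. At such a point $A(\gamma)$ is injective on $M$, so $\rho(\Lambda(\gamma),S)\ge\dim M$ by (\ref{nullity}). Finally, $\dim M\to\rho(\Lambda(\gamma_0),S)$ as $\eta\to0$.
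\end{proof}

\section{Fourier frames and almost sure completeness}

The frame property depends on every weak limit of translates of a set, while general position concerns only almost every one. The next lemma bridges this gap.

\begin{lemma}\label{many}
Let $S$ be bounded and $\delta>0$. Let $\xi\ne0$ belong either to $PW(S)$, or to $R(\Lambda,S)$, where $\Lambda\subset\R$ is uniformly discrete and $Q_\delta\subset S$. There is $\epsilon>0$ such that, for all large integers $m$ and $L=m/\delta$, the space $\{h\xi:h\in PW(Q_\delta)\}$ has a subspace of linear dimension $\lfloor\epsilon m\rfloor$ whose elements have at least half of their squared norm in $[-L,L]$.
\end{lemma}

\begin{proof}
We first find an analytic function $G\not\equiv0$ on the upper half-plane such that
\begin{equation}\label{lower}
|h(t+i)\,G(t+i)|\le C\,\|h\xi\|,\quad t\in\R,\ h\in PW(Q_\delta).
\end{equation}
In the first case take $G=\xi$. In the second take $G(z)=\sum_\lambda\xi_\lambda/(z-\lambda)$. The function $\lambda\mapsto(h(z)-h(\lambda))/(z-\lambda)$ belongs to $PW(Q_\delta)$, so it is annihilated by $\xi$. Hence $h(z)G(z)=\sum_\lambda h(\lambda)\xi_\lambda/(z-\lambda)$, and (\ref{lower}) follows from the Cauchy--Schwarz inequality.

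In both cases $G$, multiplied by a suitable exponential, is bounded on $\operatorname{Im}z\ge1$. Therefore $\int\log^-|G(t+i)|\,(1+t^2)^{-1}dt<\infty$. By dominated convergence, the mean of $\log^-|G(t+i)|$ over $Q_L$ is $o(L)$.

Let $k=\lfloor\epsilon m\rfloor$ with $\epsilon<1/2$, and consider the functions
$$
h(z)=q(z)\Big(\frac{\sin(\pi z/L)}{\pi z/L}\Big)^m\in PW(Q_\delta),\qquad\deg q<k.
$$
Let $\mathcal M(q)$ be the geometric mean of $|q(t+i)|$ over $t\in Q_L$. By scaling, $\mathcal M(z-w)\ge c\max(L,|w-i|)$ with an absolute $c>0$. Factoring $q$, we get $|q(t)|\le(C_0|t|/L)^k\mathcal M(q)$ for real $|t|\ge L\ge1$, with an absolute $C_0\ge1$. Thus
$$
\sup_{|t|\ge L}|h(t)|\le C_0^k\,\pi^{-m}\mathcal M(q).
$$
On the other hand, $|\sin w/w|\ge2/\pi$ when $|\operatorname{Re}w|\le\pi/2$. Taking geometric means over $Q_L$ in (\ref{lower}) gives
$$
(2/\pi)^m\,\mathcal M(q)\,e^{-o(m)}\le C\,\|h\xi\|.
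$$
In particular $q\mapsto h\xi$ is injective. Choose $\epsilon$ with $C_0^\epsilon\le\sqrt2$. Then $\sup_{|t|\ge L}|h(t)|=o(1)\|h\xi\|$, uniformly in $q$, and the conclusion follows.
\end{proof}

\begin{theorem}\label{transfer}
Let $\tau$ be a uniquely ergodic homeomorphism of a compact metric space $X$. Let $(\Lambda_x)$ be a translation-bounded stationary set of density $D$, defined for every $x\in X$, such that $x\mapsto\delta_{\Lambda_x}$ is weak-$*$ continuous at almost every point. Then every $\Lambda_x$ has Beurling density $D$. If $(\Lambda_x)$ is in general position, then every $\Lambda_x$ is a universal sampling set, and a universal interpolation set when it is uniformly discrete.
\end{theorem}

\begin{proof}
Fix $x_0$, let $\Lambda=\Lambda_{x_0}$, and let $\mathcal H$ be the weak-$*$ closure of $\{\delta_{\Lambda-n}:n\in\Z\}$. The ergodic averages of a bounded, almost everywhere continuous function on $X$ converge uniformly. We apply this to continuous functions of $\delta_{\Lambda_x}$. It follows that $\D(\Lambda)=D$, and that the law of $\delta_{\Lambda_x}$ is the only probability measure on $\mathcal H$ invariant under integer translations. For $\mu\in\mathcal H$, let $\Lambda_\mu$ be its support.

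Assume general position. We treat two possible failures together.
\begin{enumerate}[(i)]
\item The lower frame bound fails for a compact $S$ with $|S|<D$. Choose $\delta$ with $|S+Q_{2\delta}|<D$.
\item $\Lambda$ is uniformly discrete, and the lower Riesz bound fails for a bounded open set $U$ with $|U|>D$. Choose a finite union $S$ of closed intervals and $\delta>0$ with $|S|>D$ and $S+Q_{2\delta}\subset U$. After a translation, and for $\delta$ small, we have $Q_\delta\subset S$.
\end{enumerate}
The upper bounds hold because $\Lambda$ is translation-bounded. For a set $\Lambda'$ and $j=1,2$, put
$$
N_j(\Lambda')=K(\Lambda',S+Q_{j\delta})\ \text{ in case (i)},\qquad N_j(\Lambda')=R(\Lambda',S+Q_{(2-j)\delta})\ \text{ in case (ii)}.
$$
Multiplication by any $h\in PW(Q_\delta)$ maps $N_1$ into $N_2$. By general position, $N_2(\Lambda_x)=0$ for almost every $x$.

\smallskip
{\it Step 1: $N_1(\Lambda_\mu)\ne0$ for some $\mu\in\mathcal H$.} There are numbers $\epsilon_n\downarrow0$ and unit vectors $\xi_n$ as follows. In case (i), $\xi_n\in PW(S)$ and $\|\xi_n|_\Lambda\|_{\ell^2}\le\epsilon_n$. In case (ii), $\xi_n\in\ell^2(\Lambda)$ and $\|\sum\xi_n(\lambda)e_\lambda\|_{L^2(U)}\le\epsilon_n$. Let $d(\xi)$ denote $\|\xi|_\Lambda\|_{\ell^2}$ in case (i) and $\|\sum\xi(\lambda)e_\lambda\|_{L^2(S+Q_\delta)}$ in case (ii).

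Take a Schwartz function $\varphi\in PW(Q_\delta)$ with $\|\varphi\|_2=1$, and put $\xi_n^t=\varphi(\cdot-t)\xi_n$. Fubini's theorem, together with Plancherel's theorem in $t$ in case (ii), gives
$$
\int\|\xi_n^t\|^2dt=1,\qquad\int\|(\cdot-t)\,\xi_n^t\|^2dt=C_\varphi,\qquad\int d(\xi_n^t)^2dt\le\epsilon_n^2.
$$
So there is $t=t_n$ with $\xi_n^t\ne0$ and
$$
\|(\cdot-t)\,\xi_n^t\|^2+\epsilon_n^{-2}d(\xi_n^t)^2\le(C_\varphi+2)\|\xi_n^t\|^2.
$$
Normalize this vector, and translate it together with $\Lambda$ by $-\lfloor t_n\rfloor$. The resulting unit vectors have uniformly small tails, and their values of $d$ tend to zero. Along a subsequence, the sets converge to some $\mu\in\mathcal H$ and the vectors converge to a unit vector $\xi\in N_1(\Lambda_\mu)$.

\smallskip
{\it Step 2.} For $\nu\in\mathcal H$, let $\kappa(\nu)$ be the supremum of $|\zeta(t)|^2$ over $t\in[0,1]$ and over $\zeta$ in the unit ball of $N_2(\Lambda_\nu)$. In case (ii), $\zeta$ is extended by zero off $\Lambda_\nu$. A weak limit of such vectors along $\nu_n\to\nu$ lies in the unit ball of $N_2(\Lambda_\nu)$. Hence $\kappa$ is bounded and upper semicontinuous. It vanishes almost everywhere for the unique invariant measure, so
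$$
\sum_{|n|\le L+1}\kappa(\mu(\cdot+n))=o(L).
$$
Lemma \ref{many}, applied to $\xi$, provides $\lfloor\epsilon\delta L\rfloor$ orthonormal vectors $\zeta_i\in N_2(\Lambda_\mu)$, each with at least half of its squared norm in $[-L,L]$. For $t\in[n,n+1]$ we have $\sum_i|\zeta_i(t)|^2\le\kappa(\mu(\cdot+n))$. We integrate this over $[-L,L]$ in case (i), and sum it over $\Lambda_\mu\cap[-L,L]$ in case (ii). The result is $\lfloor\epsilon\delta L\rfloor=o(L)$, a contradiction.
\end{proof}

\section{Exponentials on the union of small intervals}

Fix $x_1,\dots,x_N\in\R$ and put $S_s=\bigcup_j(x_j+Q_s)$. We only consider $0<s<s_0$, where $s_0$ is such that these intervals are disjoint. The map
$$
F=(F_1,\dots,F_N)\longmapsto F^\sharp(z)=\sum_{j=1}^NF_j(z)\,e^{-2\pi ix_jz}
$$
is an isomorphism of $PW(Q_s)^N$ onto $PW(S_s)$. For $\Lambda\subset\R$, let $V(\Lambda,s)$ be the preimage of $K(\Lambda,S_s)$. Let $\mathcal V(\Lambda,s)$ be its span over the field of meromorphic functions on $\mathbb C$. The dimension $r(\Lambda,s)$ of this span is an integer between $0$ and $N$, nondecreasing in $s$. The set of {\it dependent points} is
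$$
\B(\Lambda,s)=\{t\in\R:\ f(t)=0\text{ for all }f\in K(\Lambda\setminus\{t\},S_s)\}.
$$
Thus $t$ is dependent when $e_t$ lies in the closed span of $\mathcal E(\Lambda\setminus\{t\})$ in $L^2(S_s)$. A set is {\it $\delta$-thin} if a nonzero function in $PW(Q_\delta)$ vanishes on it. By (\ref{rank}) and ergodicity, a translation-bounded stationary set of density less than $\delta$ is almost surely $\delta$-thin.

\begin{lemma}\label{stable}
If $r(\Lambda,s-2\delta)=r(\Lambda,s+2\delta)$ and $\Lambda\triangle\Lambda'$ is $\delta$-thin, then $\B(\Lambda',s)=\B(\Lambda,s)$.
\end{lemma}

\begin{proof}
Fix $t\in\R$, and put $V=V(\Lambda'\setminus\{t\},s)$ and $\mathcal V=\mathcal V(\Lambda,s)$. Some nonzero $g\in PW(Q_{2\delta})$ vanishes on $(\Lambda\triangle\Lambda')\cup\{t\}$. We have
$$
g\,V(\Lambda,s-2\delta)\subset V\quad\text{and}\quad g\,V\subset V(\Lambda,s+2\delta).
$$
By the hypothesis on $r$, the meromorphic span of $V$ is therefore $\mathcal V$.

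Choose $F^1,\dots,F^k\in V$ whose values at $t$ form a basis of $\{F(t):F\in V\}$. If $F\in V$ and $F(t)=0$, then $F/(z-t)\in V$. By iteration, for each $m$ every $F\in V$ can be written as
$$
F=\sum_{i=1}^kq_iF^i+(z-t)^m\widetilde F,
$$
with polynomials $q_i$ and $\widetilde F\in V$. So $F\wedge F^1\wedge\dots\wedge F^k$ vanishes to infinite order at $t$, and hence identically. By linearity, the same identity holds for all $F\in\mathcal V$. Evaluating it at $t$, we obtain
$$
\{F(t):F\in V\}=\{F(t):F\in\mathcal V,\ F\text{ entire}\}.
$$
Thus $t\in\B(\Lambda',s)$ if and only if $F^\sharp(t)=0$ for every entire $F\in\mathcal V$. This condition does not involve $\Lambda'$, and $\Lambda'=\Lambda$ is allowed.
\end{proof}

Now let $\Lambda$ be a translation-bounded stationary set. Then $r(\Lambda_\omega,s)$ is measurable, since it can be computed from the minors of a measurable dense sequence in $V(\Lambda_\omega,s)$. It is also $\tau$-invariant, and so it is almost surely a constant $r(s)$. We call $s$ {\it regular} if $r$ is constant near $s$. At most $N$ values of $s$ are not regular.

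\begin{lemma}\label{core}
Suppose that $\Lambda$ is not in general position. Then there are points $x_j$ and a regular $s$ for which $K(\Lambda,S_s)\ne0$ and $R(\Lambda,S_s)\ne0$. For this choice, $\B(\Lambda,s)$ has finite density, and $C=\Lambda\cap\B(\Lambda,s)$ satisfies $R(C,S_s)\ne0$.
\end{lemma}

\begin{proof}
Every bounded measurable set can be approximated in measure by sets $S_s$ with $s$ regular, so the first assertion follows from (\ref{lip}). The set $\B(\Lambda_\omega,s)$ lies in the zero set of a nonzero function of exponential type. By Jensen's formula it has $O(L)$ points in $[-L,L]$, and so its density is finite. Finally, if $c\in R(\Lambda_\omega,S_s)$ and $c_\lambda\ne0$, then $\lambda$ is a dependent point.
\end{proof}

\begin{definition}
A {\it motion} of a stationary set $\Gamma$, possibly of infinite density, consists of a system of trajectories on $\Gamma$ and a measurable, measure-preserving flow $(\theta_\gamma)$ on $\Omega$ commuting with $\tau$, with the following property. For each $\gamma$, almost surely, the map $t\mapsto p_{\omega,t}(\gamma)$ is a bijection of $\Gamma_\omega$ onto $\Gamma_{\theta_\gamma\omega}$, and the trajectory of the image of $t$ is $p_{\omega,t}(\gamma+\cdot)$.
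\end{definition}

For a stationary subset $\Lambda\subset\Gamma$, define $\Lambda^\gamma\subset\Gamma$ by
$$
\Lambda^\gamma_{\theta_\gamma\omega}=\{p_{\omega,t}(\gamma):t\in\Lambda_\omega\}.
$$
This is an action of $\R$ which commutes with Boolean operations. It preserves density, by the same exchange of summation as in (\ref{trace}). The stationary subsets of $\Gamma$ correspond to the measurable subsets of the standard $\sigma$-finite space $\{(\omega,t):t\in\Gamma_\omega\cap[0,1)\}$, with density as the measure. Since a measurable unitary group on a separable Hilbert space is strongly continuous, we have
\begin{equation}\label{cont}
\lim_{\gamma\to0}\D(\Lambda^\gamma\triangle\Lambda)=0\quad\text{whenever }\D(\Lambda)<\infty.
\end{equation}

We can now state the main result of this section.

\begin{theorem}\label{invariant}
Suppose that $\mathbb P$ has no atoms and that $\Gamma$ is equipped with a motion. Let $\Lambda\subset\Gamma$ be tame, let $s$ be regular for $\Lambda$, and put $\B=\B(\Lambda,s)\cap\Gamma$. Then $\B^\gamma=\B$ for every $\gamma\in\R$.
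\end{theorem}

\begin{proof}
Let $Y\subset\Gamma$ be tame. The function $\gamma\mapsto\rho(Y^\gamma,S_s)$ is continuous, by (\ref{lip}) and (\ref{cont}). The set $Y^\gamma$ has the same law as the set $Y(\gamma)$ of Lemma \ref{analytic}. By that lemma and continuity, each value of this function is its minimum. Hence
\begin{equation}\label{const}
\rho(Y^\gamma,S_s)=\rho(Y,S_s),\quad\gamma\in\R.
\end{equation}

Choose $\delta$ with $r(s-2\delta)=r(s+2\delta)$, and let $|\gamma|$ be so small that $\D(\Lambda^\gamma\triangle\Lambda)<\delta/2$. Let $Z\subset\B$ be tame with $\D(Z)<\delta/2$, and put $Y=\Lambda\setminus Z$. By Lemma \ref{stable}, $\B(Y,s)=\B(\Lambda,s)\supset Z$. Therefore $K(Y\cup Z,S_s)=K(Y,S_s)$. By (\ref{const}),
$$
\rho(Y^\gamma\cup Z^\gamma,S_s)=\rho(Y^\gamma,S_s),
$$
so every function in $K(Y^\gamma,S_s)$ vanishes on $Z^\gamma$. Since $Z^\gamma$ is disjoint from $Y^\gamma$, this means that $Z^\gamma\subset\B(Y^\gamma,s)$. But $\D(Y^\gamma\triangle\Lambda)<\delta$, and Lemma \ref{stable} gives $\B(Y^\gamma,s)=\B(\Lambda,s)$. Thus $Z^\gamma\subset\B$.

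As $\mathbb P$ has no atoms, $\B$ is a countable union of such sets $Z$. So $\B^\gamma\subset\B$ for all small $\gamma$ of either sign, and the group property completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cut}]
Let $X$ be the hull and $\mathbb P$ its horizontally invariant measure. By uniqueness, $\mathbb P$ is also invariant under vertical translations. Hence almost no $x\in X$ has a point in $\R\times\partial W$. Changing $W$ within $\partial W$ without changing $\Lambda$, we may take $W$ to be Borel. Define $\Lambda_x$ from $x$ as $\Lambda$ was defined from $M$. Then $x\mapsto\delta_{\Lambda_x}$ is continuous at almost every point.

Horizontal translation by $c$ is ergodic for all but countably many $c>0$, and after a dilation we may take $c=1$. This translation is uniquely ergodic. Indeed, the average of any of its invariant measures over the horizontal translations in $[0,1]$ equals $\mathbb P$, which is an extreme point.

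By Theorem \ref{transfer}, it remains to prove general position. We may assume that the density is positive, in which case $\mathbb P$ has no atoms. Let $\Gamma_x$ be the projection of $x$ on the horizontal axis. The vertical translations, with constant trajectories, form a motion of $\Gamma$. The set $\Lambda^\gamma$ corresponds to the window $W+\gamma$. If general position fails, take $C$ from Lemma \ref{core}. For $\gamma>\operatorname{diam}W$, the sets $C^{k\gamma}$, $k\in\Z$, are disjoint and have the same positive density. By Theorem \ref{invariant}, they all lie in $\B$, which has finite density. This is a contradiction.
\end{proof}

\section{Universal sampling for generalized polynomial sets}

A {\it nilsystem} is a space $X=G/\Theta$ with a translation $\tau x=ax$, where $G$ is a nilpotent Lie group and $\Theta$ is a discrete cocompact subgroup. We assume that $\tau$ is ergodic for the Haar measure. As usual, we may also assume that the identity component $G^\circ$ is simply connected and that $G$ is generated by $G^\circ$ and $a$. We use two standard facts \cite[Chapters 10 and 11]{HK}. First, $\tau$ is minimal and uniquely ergodic. Second, each measurable eigenfunction agrees almost everywhere with a multiple of a character of $G/[G,G]\Theta$, and so with a real-analytic function.

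Suppose given finitely many points $y_\sigma\in X$, real polynomials $H_\sigma$ on $G^\circ$ (in exponential coordinates), and bounded Borel {\it windows} $W_\sigma\subset G^\circ$. They define the translation-bounded stationary set
\begin{equation}\label{poly}
\Lambda_x=\bigcup_\sigma\,\{n+H_\sigma(g):\ n\in\Z,\ g\in W_\sigma,\ gy_\sigma=\tau^nx\}.
\end{equation}

Bergelson and Leibman \cite[Theorem A]{BL} proved that every bounded generalized polynomial map $\Z\to\R^l$ has the form $n\mapsto f(\tau^nx_0)$, for an ergodic nilsystem and a piecewise polynomial $f$. Here each component of $X$ is identified with a half-open cube by Mal'cev coordinates. The cube is divided into finitely many semialgebraic pieces, and $f$ is a polynomial on each of them. We apply this to the list of all the functions $u,v$ defining a generalized polynomial set. It shows that the set equals $\Lambda_{x_0}$ for a family (\ref{poly}) with semialgebraic windows.

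Call $(n,\sigma,g)$ a {\it label} at $x$ if $g\in G^\circ$ and $gy_\sigma=\tau^nx$, and call $n+H_\sigma(g)$ its {\it position}. There are countably many labels at $x$. For $w\in G^\circ$, the map
$$
(n,\sigma,g)\mapsto(n,\sigma,a^nwa^{-n}g)
$$
carries them bijectively onto the labels at $wx$, and the new position is a polynomial in $w$. Distinct polynomials agree only on a null set. So almost every $x$ is {\it generic}, in the sense that two labels at $x$ with the same position have the same polynomial.

\begin{proposition}\label{nil}
If the set $\Lambda_x$ in (\ref{poly}) is diffuse for almost every $x$, then $(\Lambda_x)$ is in general position.
\end{proposition}

\begin{proof}
We use induction on $\dim G$. If $\dim G=0$, then $\Lambda_x$ is periodic and diffuse, and hence empty.

Let $\dim G>0$. The lattice $\Theta\cap G^\circ$ is a nontrivial normal subgroup of the nilpotent group $\Theta$, so it contains a central element $z\ne e$ of $\Theta$. This element commutes with a lattice of $G^\circ$, and hence with $G^\circ$. Some power of $a$ lies in $G^\circ\Theta$, and $\operatorname{Ad}a$ is unipotent, so $z$ also commutes with $a$. Thus $z_\gamma=\exp(\gamma\log z)$ defines a central subgroup $Z$ of $G$. The flow $\theta_\gamma x=z_\gamma x$ commutes with $\tau$, and $\theta_1$ is the identity.

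Let $\Gamma_x$ be the set of the positions of all labels at $x$. For generic $x$, give the point $n+H_\sigma(g)$ the trajectory $p(\gamma)=n+H_\sigma(z_\gamma g)$. This is well defined. It gives a motion of $\Gamma$ for which $\Lambda$ is tame.

Suppose that $\Lambda$ is not in general position. Take $s$ and $C$ from Lemma \ref{core}, and put $\B=\B(\Lambda,s)\cap\Gamma$. This set has finite density, and it is invariant by Theorem \ref{invariant}.

\smallskip
{\it Step 1: the trajectories in $\B$ have degree at most one.} The motion preserves a finite measure on $\B$. So the distribution of the velocity $p'(\gamma)$ does not depend on $\gamma$. If $\deg p\ge2$, then $|p'(\gamma)|\to\infty$ as $\gamma\to\infty$. This can therefore happen only on a null set.

\smallskip
{\it Step 2: the trajectories in $C$ are constant.} Let $t\in\B_x$ have the trajectory $t+v\gamma$, with $v\ne0$. Since $\theta_1$ is the identity, $\B_x$ contains $t+v\Z$, and all these points have velocity $v$. So the points of $\B_x$ with $0<|v|\le m$ form a disjoint union of progressions, each of density at least $1/m$. There are only finitely many of these, since $\D(\B)<\infty$. As $\Lambda_x$ is diffuse, the points of $C$ with $0<|v|\le m$ form a stationary set of density zero. This set is empty for every $m$.

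\smallskip
{\it Step 3: passage to a quotient.} The set $C$ has the form (\ref{poly}), with the windows
$$
W'_\sigma=\{g\in W_\sigma:H_\sigma(g)\in C_{gy_\sigma}\}.
$$
We discard the indices for which $W'_\sigma$ is null, which changes $C_x$ only for $x$ in a null set. For the other indices, Step 2 shows that the polynomial $\partial_\gamma H_\sigma(z_\gamma g)|_{\gamma=0}$ vanishes on a set of positive measure, and hence identically. So $H_\sigma$ is a polynomial on $G^\circ/Z$.

Let $W''_\sigma\subset G^\circ/Z$ consist of the cosets which meet $W'_\sigma$ in a set of positive length. These data define a set of the form (\ref{poly}) on the ergodic nilsystem $G/\Theta Z$, which has smaller dimension. Its pullback to $X$ is
$$
\widetilde C_x=\{t:\ \ell_x(t)>0\},\qquad \ell_x(t)=\big|\{\gamma\in[0,1]:t\in C_{z_\gamma x}\}\big|.
$$
By Fubini's theorem, almost every point of $W'_\sigma$ lies in a coset belonging to $W''_\sigma$, so $C\subset\widetilde C$. By Step 2, $C_{z_\gamma x}=C^{-\gamma}_x\subset\B_x$ for almost every $(x,\gamma)$, so $\widetilde C\subset\B$. Consequently,
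$$
R(\widetilde C,S_s)\supset R(C,S_s)\ne0\quad\text{and}\quad K(\widetilde C,S_s)\supset K(\Lambda,S_s)\ne0.
$$
Thus $\widetilde C$ is not in general position.

It remains to check that $\widetilde C$ is almost surely diffuse, for this contradicts the induction hypothesis. For almost every $x$, the set $C_{z_\gamma x}$ is diffuse for almost every $\gamma$. For such an $x$ and any progression $\Pi$, dominated convergence gives
$$
\sum_{t\in\Pi\cap[-L,L]}\ell_x(t)=\int_0^1\#\big(C_{z_\gamma x}\cap\Pi\cap[-L,L]\big)\,d\gamma=o(L).
$$
Hence $\{\ell_x\ge\eta\}$ is diffuse for each $\eta>0$. The density of the stationary set $\{0<\ell_x<\eta\}$ tends to zero with $\eta$. So $\widetilde C_x$ is diffuse.
\end{proof}

\begin{lemma}\label{generic}
Suppose that the windows in (\ref{poly}) are semialgebraic and that $\Lambda_{x_0}$ is diffuse for one $x_0\in X$. Then $\Lambda_x$ is diffuse for almost every $x$.
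\end{lemma}

\begin{proof}
By the ergodic theorem, the measures $(2L)^{-1}\sum\delta_{\lambda'-\lambda}$, summed over $\lambda,\lambda'\in\Lambda_x$ with $|\lambda|\le L$, converge for almost every $x$ to one and the same locally finite measure. If $\Lambda_x$ meets $b+c\Z$ in a set of positive upper density, then some positive multiple of $c$ is an atom of this measure. So only countably many $c$ need to be considered. Fix one of them.

For almost every $x$, the measures $(2L)^{-1}\sum_{\lambda\in\Lambda_x\cap[-L,L]}\delta_{e^{2\pi i\lambda/c}}$ converge to a measure $\mu_x$ on the unit circle. This follows from the ergodic theorem applied to their Fourier coefficients. For rational $\eta>0$, let $F_x$ be the finite set of atoms of $\mu_x$ of mass at least $\eta$. Then $F_{\tau x}=e^{-2\pi i/c}F_x$. If $\Lambda_x\cap(b+c\Z)$ has upper density at least $\eta$, then $e^{2\pi ib/c}\in F_x$. So it suffices to prove that the stationary set
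$$
\{\lambda\in\Lambda_x:e^{2\pi i\lambda/c}\in F_x\}
$$
has density zero.

Suppose not. The cardinality of $F_x$ is almost surely constant. The coefficients of the monic polynomial $q_x(w)=\prod_{\zeta\in F_x}(w-\zeta)$ are eigenfunctions, and we replace them by their real-analytic versions. By continuity, for {\it every} $x$ the roots of $q_{\tau x}$ are then those of $q_x$ multiplied by $e^{-2\pi i/c}$. For some $\sigma$, the real-analytic function
$$
g\longmapsto q_{gy_\sigma}\big(e^{2\pi iH_\sigma(g)/c}\big)
$$
vanishes on a subset of $W_\sigma$ of positive measure, and hence on all of $G^\circ$. Therefore $e^{2\pi i\lambda/c}$ is a root of $q_{x_0}$ for every point $\lambda\in\Lambda_{x_0}$ which comes from the index $\sigma$. These points lie in finitely many progressions. They have positive density, since the semialgebraic set $W_\sigma$ has nonempty interior and $\tau$ is minimal. So $\Lambda_{x_0}$ is not diffuse, a contradiction.
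\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Lambda=\Lambda_{x_0}$ as in (\ref{poly}), with semialgebraic windows. The map $x\mapsto\delta_{\Lambda_x}$ is continuous at every generic $x$ which has no label on the boundary of a window. So it is continuous almost everywhere, and $\D(\Lambda)$ exists by Theorem \ref{transfer}. If (b) holds, then Lemma \ref{generic}, Proposition \ref{nil} and Theorem \ref{transfer} give (a). They also give (c) when $\Lambda$ is uniformly discrete.

Conversely, suppose that $\Lambda$ meets $\Pi=b+c\Z$ in a set of positive upper density. For $\epsilon<1/c$ put $E_m=\bigcup_{j=0}^{m-1}(j/c+Q_\epsilon)$. Since $\D^-(\Lambda\setminus\Pi)<\D(\Lambda)$, we can choose $m$ and $\epsilon$ with
$$
\D^-(\Lambda\setminus\Pi)<m\epsilon<(m+1)\epsilon<\D(\Lambda).
$$
Let $Ug(x)=e^{2\pi ib/c}g(x-1/c)$. For $g\in L^2(E_m)$, the function $g-Ug$ lies in $L^2(E_{m+1})$. Its Fourier transform $(1-e^{-2\pi i(t-b)/c})\hat g(t)$ vanishes on $\Pi$. Moreover, $\|g\|\le\|g-U^mg\|\le m\|g-Ug\|$. If $\mathcal E(\Lambda)$ were a frame for $L^2(E_{m+1})$, then $\mathcal E(\Lambda\setminus\Pi)$ would thus be a frame for $L^2(E_m)$. This contradicts Landau's theorem, so (a) fails.

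Finally, take $\epsilon<\D^+(\Lambda\cap\Pi)$ and $m$ with $m\epsilon>\D(\Lambda)$. An exponential sum with frequencies in $\Pi$ has a modulus of period $1/c$. If $\mathcal E(\Lambda)$ were a Riesz sequence on the interior of $E_m$, then $\mathcal E(\Lambda\cap\Pi)$ would be a Riesz sequence in $L^2(Q_\epsilon)$. This again contradicts Landau's theorem, so (c) fails.
\end{proof}

\section{Explicit discrete measures in $\mathcal F(\R,A,A)$}

It is shown in \cite[Section 4]{GL} that $\delta_\Lambda\in\mathcal F(\R,A,A)$ if and only if, for every trigonometric polynomial $q=\sum c_je_{x_j}$ with distinct real frequencies, the measure $|q|^2\delta_\Lambda$ has Beurling density $A\sum|c_j|^2$. Expanding the square, we see that this holds if $\D(\Lambda)=A$ and, for every $x\ne0$,
\begin{equation}\label{weyl}
\frac1L\sum_{\lambda\in\Lambda\cap[t,t+L]}e^{2\pi ix\lambda}\longrightarrow0\quad\text{as }L\to\infty,\ \text{uniformly in }t.
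\end{equation}
Condition (\ref{weyl}) also says that $\Lambda$ is equidistributed modulo every $c>0$, so it implies that $\Lambda$ is diffuse.

\begin{proof}[Proof of Corollary \ref{explicit}]
By Weyl's theorem, the averages of $e^{2\pi i\phi(n)}$ over intervals of integers tend to zero, uniformly in the position of the interval, whenever the polynomial $\phi$ has an irrational nonconstant coefficient. This applies to $xn+jP(n)$ for every real $x$ and every integer $j\ne0$. It also applies to $xn+j\alpha n^3+l\alpha(3n^2+3n+1)$ for all integers $(j,l)\ne(0,0)$.

We approximate the Riemann integrable function $y\mapsto e^{2\pi ix\{y\}}$ and the indicator function of $[\frac12,1)$ by trigonometric polynomials. It follows that, for every real $x$, the expression in (\ref{weyl}) converges uniformly to
$$
A\cdot\mathbf 1_{\Z}(x)\int_0^1e^{2\pi ixy}\,dy,
$$
with $A=1$ for $\Lambda_1$ and $A=\frac12$ for $\Lambda_2$. This limit equals $A$ for $x=0$ and vanishes otherwise. So each of the two sets has density $A$, is diffuse, and gives a measure in $\mathcal F(\R,A,A)$.

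If $n$ and $n+1$ both give points of $\Lambda_2$, the difference of these points is positive and congruent to $\alpha(3n^2+3n+1)$ modulo $1$. It is therefore at least $\frac12$. Points with nonconsecutive indices are more than $1$ apart. Thus $\Lambda_2$ is uniformly discrete, and the remaining assertions follow from Theorem \ref{main}.
\end{proof}

Theorem \ref{transfer} is proved by compactness, so our argument gives no estimate for the lower frame bound on a given set $S$. It is also restricted to the line, because Lemma \ref{stable} relies on division by $z-t$. We do not know how to characterize the universal sampling sets among the generalized polynomial sets of $\R^d$ when $d\ge2$.

\end{document}
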